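\documentclass{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}

\title{Reconstructing hypergraph matching polynomials\\ by inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Kim and Lee proved that the matching polynomial of a $k$-uniform hypergraph on $n$ vertices is determined by the multiset of its induced sub-hypergraphs of order $\lfloor \frac{k-1}{k}n \rfloor + 1$, extending a theorem of Godsil on graphs.
    We give a self-contained proof in half a page, consisting of one inclusion--exclusion and one double count.
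    It yields an explicit formula for the number of matchings with $i$ edges in terms of the induced sub-hypergraphs of order $(k-1)i+1$.
    We also give a short verification of the examples of Kim and Lee, which show that this order cannot be lowered.
\end{abstract}


\section{Introduction}\label{sec:intro}

The Reconstruction Conjecture of Kelly~\cite{Kelly} and Ulam~\cite{Ulam} asserts that a graph on $n\ge 3$ vertices is determined up to isomorphism by its induced subgraphs of order $n-1$.
Many graph parameters are known to be determined by these subgraphs, among them the number of perfect matchings, by a theorem of Tutte~\cite{Tutte}.
For such a parameter, it is natural to ask how small the subgraphs may be.
This note concerns that question for matchings in $k$-uniform hypergraphs, or \emph{$k$-graphs}.
Throughout, $k\ge 2$ and multiple edges are permitted.

\begin{definition}
    For a $k$-graph $H$ on $n$ vertices, let $p(H,i)$ count the sets of $i$ pairwise disjoint edges of $H$, so that $p(H,0)=1$.
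    The \emph{matching polynomial} of $H$ is
    \[
        m_k(H,x) := \sum_{i=0}^{\lfloor n/k\rfloor} (-1)^i p(H,i)\, x^{n-ki}.
    \]
\end{definition}

\begin{definition}
    The \emph{$t$-deck} $\calC(H,t)$ is the multiset that records, for each set $X$ of $t$ vertices of $H$, the isomorphism type of the induced sub-hypergraph $H[X]$.
\end{definition}

The following theorem was proved for $k=2$ by Godsil~\cite[Theorem~4.1]{Godsil} in 1981, and for all $k$ by Kim and Lee in 2025.

\begin{theorem}[{\cite[Theorem~1.4]{KL}}]\label{thm:KL}
    For every $k$-graph $H$ on $n$ vertices, the deck $\calC(H,\lfloor \frac{k-1}{k}n\rfloor+1)$ determines $m_k(H,x)$.
\end{theorem}

To our knowledge, the only earlier proof for general $k$ is the one in~\cite{KL}.
It uses Lee's hypergraph version~\cite{Lee} of Godsil's identity to replace $H$ by hypertrees of conflict-free walks, and identifies the matching polynomial of a hypertree with the characteristic polynomial of a digraph.
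The power sums of the roots of $m_k(H,x)$ then count closed walks in these digraphs.
The walks are counted from the deck, and Newton's identities recover the coefficients.

We compute the coefficients directly, so that walk-trees, digraphs, determinants and power sums are all unnecessary.
The argument treats each coefficient separately, and we state the result in that form.

\begin{theorem}\label{thm:main}
    Let $H$ be a $k$-graph on $n$ vertices, and let $i$ and $t$ be positive integers with $(k-1)i+1\le t\le n$.
    Then $\calC(H,t)$ determines $p(H,i)$.
\end{theorem}

Theorem~\ref{thm:KL} is the case $t=\lfloor \frac{k-1}{k}n\rfloor+1$.
Indeed, this $t$ is at most $n$, and for every $i\le n/k$ the integer $(k-1)i$ is at most $\lfloor \frac{k-1}{k}n\rfloor$.

Theorem~\ref{thm:main} can also be extracted from the argument in~\cite{KL}, and our contribution is the proof.
Both of its steps are classical.
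The first is the expansion over graphs with which the derivation of the Mayer series in statistical mechanics begins; see Scott and Sokal~\cite[\S2.2]{SS}.
The second is the double count behind Kelly's lemma~\cite{Kelly}, which Kim and Lee apply to closed walks after bounding the number of vertices that a walk visits.
Our observation is that the same bound and the same double count already apply to the connected factors in the expansion.

Kim and Lee also showed that Theorem~\ref{thm:KL} is sharp when $k$ divides $n$, extending an example of Spinoza and West~\cite{SW} for graphs.
We check their construction with a single involution.
With isolated vertices added, it shows that the bound $(k-1)i+1$ is optimal whenever $n\ge ki$.

\paragraph{Organization.}
After fixing notation in \S\ref{sec:prelim}, we prove Theorem~\ref{thm:main} in \S\ref{sec:proof}.
Sharpness is treated independently in \S\ref{sec:sharp}, and \S\ref{sec:concluding} discusses related methods and extensions.


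\section{Preliminaries}\label{sec:prelim}

We write $[i]:=\{1,\dots,i\}$.
Parallel edges of $H$ are distinct members of $E(H)$.
Two edges \emph{meet} if they have a common vertex; in particular, every edge meets itself.
For $1\le t\le n$, the deck $\calC(H,t)$ has $\binom nt$ members, so it determines $n$.

\begin{definition}
    Let $G$ be a simple graph.
    A \emph{$G$-pattern} in $H$ is a family $f=(e_a)_{a\in V(G)}$ of edges of $H$, with repetitions allowed, such that $e_a$ meets $e_b$ whenever $ab\in E(G)$.
    We write $\calP(G,H)$ for the set of $G$-patterns in $H$, and $v(f)$ for the number of vertices of $H$ covered by the edges in $f$.
\end{definition}

No condition is imposed on $e_a$ and $e_b$ when $a$ and $b$ are non-adjacent.


\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    The $i$-tuples of edges in which no two entries meet are precisely the orderings of the matchings with $i$ edges.
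    Thus
    \[
        i!\,p(H,i)=\sum_{(e_1,\dots,e_i)\in E(H)^i}\ \prod_{1\le a<b\le i}\bigl(1-\mathbf{1}[e_a\text{ meets }e_b]\bigr).
    \]
    Expanding the product gives one term for each set of pairs $ab$, that is, for each simple graph $G$ on the vertex set $[i]$.
    Summed over all tuples, this term contributes $(-1)^{|E(G)|}|\calP(G,H)|$.
    A $G$-pattern is chosen independently on each component of $G$, so
    \begin{equation}\label{eq:expand}
        i!\,p(H,i)=\sum_{G\text{ on }[i]}(-1)^{|E(G)|}\prod_{K\text{ component of }G}|\calP(K,H)|.
    \end{equation}

    It remains to find $|\calP(K,H)|$ for a connected graph $K$ on at most $i$ vertices.
    List the vertices of $K$ so that each one after the first has an earlier neighbor.
    In a $K$-pattern $f$, read in this order, the first edge covers $k$ vertices, and each later edge meets an earlier one and so adds at most $k-1$ more.
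    Hence
    \[
        v(f)\le k+(k-1)(i-1)=(k-1)i+1\le t.
    \]
    Therefore $f$ is a pattern in $H[X]$ for exactly $\binom{n-v(f)}{t-v(f)}\ge 1$ of the $t$-element sets $X\subseteq V(H)$.
    Weighting each occurrence by the reciprocal of this number, we obtain
    \begin{equation}\label{eq:count}
        |\calP(K,H)|=\sum_{H'\in\calC(H,t)}\ \sum_{f\in\calP(K,H')}\binom{n-v(f)}{t-v(f)}^{-1}.
    \end{equation}
    The inner sum depends only on the isomorphism type of $H'$.
    So \eqref{eq:expand} and \eqref{eq:count} express $p(H,i)$ in terms of $\calC(H,t)$.
\end{proof}

\begin{example}
    Write $h(K):=|\calP(K,H)|$, and let $P_3$ be the path on three vertices.
    For $i=3$, identity~\eqref{eq:expand} reads
    \[
        6\,p(H,3)=h(K_1)^3-3\,h(K_1)\,h(K_2)+3\,h(P_3)-h(K_3).
    \]
    If $H$ is a cycle of length six, the right-hand side is $6^3-3\cdot 6\cdot 18+3\cdot 54-42=12$.
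    We have thus counted its two perfect matchings using only patterns that cover at most four vertices.
\end{example}


\section{Sharpness of Theorem~\ref{thm:main}}\label{sec:sharp}

For $n=ki$ and $t=(k-1)i$, the next statement is due to Kim and Lee~\cite[\S5]{KL}.
The hypergraphs below are their aligned and misaligned teeth, with isolated vertices added.
The idea of flipping part of the hypergraph is also theirs; we arrange it so that one rule covers all cases.

\begin{theorem}\label{thm:sharp}
    Let $i\ge 1$ and $n\ge ki$.
    There are $k$-graphs $H_1$ and $H_2$ on $n$ vertices with $p(H_1,i)\ne p(H_2,i)$ such that $\calC(H_1,t)=\calC(H_2,t)$ for every $t\le (k-1)i$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
    For $i=1$, take a $k$-graph with one edge and a $k$-graph with none.
    Let $i\ge 2$.
    Take pairwise disjoint sets $C_1,\dots,C_i$ and $B_1,\dots,B_{i-1}$, where
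    \[
        |C_1|=|C_i|=k-1,\qquad |C_j|=k-2\quad(1<j<i),\qquad B_j=\{u_j,b_j\}.
    \]
    These sets contain $ki$ vertices in all, and we add $n-ki$ isolated vertices.
    The edges are arranged in $i$ \emph{levels}:
    \begin{itemize}
        \item at level $1$, both $H_1$ and $H_2$ have the edge $C_1\cup\{u_1\}$;
        \item at level $j$ with $1<j<i$, both have the edges $C_j\cup\{u_{j-1},u_j\}$ and $C_j\cup\{b_{j-1},b_j\}$;
        \item at level $i$, the edge of $H_1$ is $C_i\cup\{u_{i-1}\}$ and the edge of $H_2$ is $C_i\cup\{b_{i-1}\}$.
    \end{itemize}

    A matching with $i$ edges must cover all the sets $C_j$ and $B_j$.
    To cover $C_1$, it uses the edge of level $1$.
    Its edge of level $j<i$ covers one vertex of $B_j$, and the other vertex forces its unique edge of level $j+1$.
    After level $i-1$, what remains to be covered is $C_i$ together with one vertex of $B_{i-1}$.
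    This set is an edge of exactly one of $H_1$ and $H_2$, so $\{p(H_1,i),p(H_2,i)\}=\{0,1\}$.

    We now compare the decks.
    For $j\in[i]$, let $\phi_j$ exchange $u_r$ and $b_r$ for all $j\le r<i$ and fix the other vertices.
    It fixes the edges below level $j$ and exchanges the two edges of each level strictly between $j$ and $i$.
    If $j<i$, it also sends the last edge of $H_1$ to that of $H_2$.
    Thus $\phi_j$ is an isomorphism from $H_1$ to $H_2$ once the edges of level $j$ are deleted from both.

    Call $j\in[i]$ a \emph{gap} of a vertex set $X$ if $C_j\not\subseteq X$, or if $j<i$ and $B_j\cap X=\emptyset$.
    In either case, $X$ contains no edge of level $j$ of $H_1$ or $H_2$.
    A set without gaps has at least $\sum_j|C_j|+(i-1)=(k-1)i+1$ vertices.
    So every set $X$ of size $t\le (k-1)i$ has a least gap $j$, and we put $\eta(X):=\phi_j(X)$.
    The sets $X$ and $\eta(X)$ have the same gaps.
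    It follows that $\eta$ is an involution on the $t$-element sets, and that $\phi_j$ restricts to an isomorphism from $H_1[X]$ to $H_2[\eta(X)]$.
    Hence $\calC(H_1,t)=\calC(H_2,t)$.
\end{proof}

By Theorems~\ref{thm:main} and~\ref{thm:sharp}, for every $n\ge k$ the least $t$ for which the $t$-deck determines the matching polynomial of every $n$-vertex $k$-graph is $(k-1)\lfloor n/k\rfloor+1$.


\section{Concluding remarks}\label{sec:concluding}

The principle that counts of disconnected subgraphs reduce to counts of connected ones goes back to Whitney~\cite{Whitney}.
In reconstruction it usually appears through Kocay's lemma~\cite{Kocay}; see Thatte~\cite{Thatte} for the relation between the two.
Another form of it, used by Csikv\'ari and Frenkel~\cite{CF} and by Patel and Regts~\cite{PR}, expresses power sums of the roots of suitable graph polynomials through connected subgraph counts.
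The first form requires an induction over isomorphism types, and the second requires passing to power sums and back.
For matchings, identity~\eqref{eq:expand} carries out the reduction explicitly and needs neither.

The proof in \S\ref{sec:proof} uses only that every edge is nonempty and has at most $k$ vertices, so Theorem~\ref{thm:main} holds for all such hypergraphs, uniform or not.
It also applies to intersection patterns other than disjointness.
For a simple graph $G_0$ on $[i]$, the same expansion shows that the number of tuples $(e_1,\dots,e_i)$ in which, for $a\ne b$, the edge $e_a$ meets $e_b$ if and only if $ab\in E(G_0)$ is
\[
    \sum_{G\supseteq G_0}(-1)^{|E(G)|-|E(G_0)|}\prod_{K\text{ component of }G}|\calP(K,H)|,
\]
where $G$ ranges over simple graphs on $[i]$.
By~\eqref{eq:count}, this number is determined by $\calC(H,t)$ whenever $(k-1)i+1\le t\le n$.

Finally, since multiple edges are allowed, the application to tilings in~\cite[Corollary~1.6]{KL} follows as it does there, by regarding the copies of a $k$-vertex graph $F$ in a host graph as the edges of a $k$-graph.
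Kim and Lee~\cite[Problem~6.1]{KL} ask for the optimal proportion of vertices for each $F$.
Our argument gives the same upper bound $\frac{k-1}{k}$ as theirs and does not settle that problem.


\begin{thebibliography}{99}

\bibitem{CF}
P.~Csikv\'ari and P.~E.~Frenkel,
Benjamini--Schramm continuity of root moments of graph polynomials,
\emph{European J. Combin.} 52 (2016), 302--320.

\bibitem{Godsil}
C.~D.~Godsil,
Matchings and walks in graphs,
\emph{J. Graph Theory} 5 (1981), 285--297.

\bibitem{Kelly}
P.~J.~Kelly,
A congruence theorem for trees,
\emph{Pacific J. Math.} 7 (1957), 961--968.

\bibitem{KL}
D.~Kim and H.~Lee,
Reconstructing hypergraph matching polynomials,
arXiv:2501.19081 (2025).

\bibitem{Kocay}
W.~L.~Kocay,
On reconstructing spanning subgraphs,
\emph{Ars Combin.} 11 (1981), 301--313.

\bibitem{Lee}
H.~Lee,
Random matchings in linear hypergraphs,
arXiv:2406.06421 (2024).

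\bibitem{PR}
V.~Patel and G.~Regts,
Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials,
\emph{SIAM J. Comput.} 46 (2017), 1893--1919.

\bibitem{SS}
A.~D.~Scott and A.~D.~Sokal,
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma,
\emph{J. Stat. Phys.} 118 (2005), 1151--1261.

\bibitem{SW}
H.~Spinoza and D.~B.~West,
Reconstruction from the deck of $k$-vertex induced subgraphs,
\emph{J. Graph Theory} 90 (2019), 497--522.

\bibitem{Thatte}
B.~D.~Thatte,
Kocay's lemma, Whitney's theorem, and some polynomial invariant reconstruction problems,
\emph{Electron. J. Combin.} 12 (2005), R63.

\bibitem{Tutte}
W.~T.~Tutte,
All the king's horses. A guide to reconstruction,
in \emph{Graph Theory and Related Topics}, Academic Press, 1979, 15--33.

\bibitem{Ulam}
S.~M.~Ulam,
\emph{A Collection of Mathematical Problems},
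Interscience, 1960.

\bibitem{Whitney}
H.~Whitney,
The coloring of graphs,
\emph{Ann. of Math.} 33 (1932), 688--718.

\end{thebibliography}

\end{document}
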